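\documentclass{amsart}
\usepackage{amssymb,tikz-cd,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\st}[1]{\textup{(\textsf{#1})}}
\newcommand{\Loop}{\mathsf{Loop}}
\newcommand{\Far}{\mathsf{Far}}

\title[Deciding diagram chases in adhesive categories]{A decision procedure for diagram chasing in adhesive categories, with an application to double-pushout rewriting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\emph{Adhesive categories} and their variants reduce the general theory of graph rewriting to lemmas about pullbacks and pushouts along monomorphisms. So far these lemmas have been proved one at a time. In this paper we show that a large class of them can be decided. We consider statements which may assume that arrows are monic, that they factor through monomorphisms, and that commuting squares are pullbacks or pushouts, while equations between given arrows have to be derived. The class includes the Van Kampen axiom and the local Church--Rosser and concurrency theorems. We give an algorithm deciding whether such a statement holds in every adhesive category, and one deciding whether it holds for finite graphs. If pullbacks are taken only along monomorphisms, both problems are 2EXPTIME-complete. For diagrams of monomorphisms the answer is the same in the weak variants of adhesivity. Dropping either of the two restrictions that define the class makes both problems undecidable.
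\end{abstract}
\maketitle

\section{Introduction}

\emph{Adhesive categories} \cite{LS05} and their relatives \cite{EEPT06,EGH10,HP12} are the standard setting for the double-pushout (DPO) approach to graph rewriting. They split the work in two. First one shows that a category of interest is adhesive, in one sense or another. The criterion of Castelnovo, Gadducci and Miculan \cite{CGM22} does this for many categories of graphs, hierarchical ones included. Then one shows that the desired property of rewriting follows from adhesivity. This paper is about the second task.

A typical proof builds a few pullbacks and pushouts, and then has to show that certain squares of the resulting diagram are pushouts too. The construction is usually easy to guess. The verification calls for a search for the right cubes, which starts afresh with every theorem, on paper as well as in proof assistants \cite{SP24,AHP26}. The embedding theorems of Lack \cite{Lac11}, Garner and Lack \cite{GL12}, and Castelnovo and Miculan \cite{CM25} allow one to reason in a topos, but they give no algorithm. Nor can there be one for arbitrary diagrams, since commutativity hypotheses encode the word problem for monoids.

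We show that this obstacle can be avoided without losing the central theorems of the subject. These never need to postulate an equation between arrows that are already given. Their hypotheses say that an arrow is monic, that it factors through a monomorphism, or that a square known to commute is a pullback or a pushout. We describe such hypotheses by \emph{admissible scripts}. Our main result is that it is decidable whether an admissible script entails a given conclusion in all adhesive categories. Matches need not be injective, and diagrams may have cycles.

The proof attaches a graph to each diagram of sets satisfying the hypotheses. Every covering of this graph comes from another such diagram, so a counterexample can be unfolded until it is locally a tree. The existence of such a counterexample can be expressed in two-variable logic with counting, which is decidable. The unfolding can be kept finite, so the method also decides what holds for finite graphs.

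The closest earlier results concern other structures. Mahboubi and Piquerez \cite{MP24} separate decidable from undecidable commutativity problems in plain categories, Cockett and Santocanale \cite{CS09} decide equality in free categories with sums and products, and Posur \cite{Pos22} proves homological lemmas by computing in free abelian categories. In the adhesive setting, rewriting inside one fixed object reduces to calculations in a distributive lattice \cite{CHS08}. Unfolding into trees is a familiar source of decidability in modal logic \cite{Var97}, and its combination with finite coverings and locality follows Otto \cite{Ott04}. What is new here is that the hypotheses and constructions of adhesive diagram chasing survive the unfolding.

In short, this work contributes:
(a) a decision procedure for admissible statements, in all adhesive categories and in finite graphs;
(b) the exact complexity of the fragment used in DPO rewriting;
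(c) a proof that neither admissibility condition can be dropped;
(d) a solution of the word problem for free adhesive categories.

\medskip\noindent\textit{Synopsis.}
Section~\ref{sec:scripts} introduces scripts and reduces their meaning to the case of sets. Section~\ref{sec:dec} contains the decision procedure, its complexity and its limits. Section~\ref{sec:dpo} applies it to rewriting, and Section~\ref{sec:concl} lists what remains open.

\section{Diagram chasing via scripts}\label{sec:scripts}

In this section we fix the language of our statements and show that their truth depends only on the category of sets.

\subsection{Adhesive categories}
Pushouts will be lettered as follows.
\begin{equation}\label{eq:sq}
\begin{tikzcd}
A \ar[r,"f"] \ar[d,"m"'] & B \ar[d,"n"]\\
C \ar[r,"g"'] & D
\end{tikzcd}
\end{equation}

\begin{defi}
A pushout \eqref{eq:sq} is \emph{Van Kampen} if, in every commutative cube over it whose faces over $m$ and $f$ are pullbacks, the top face is a pushout exactly when the faces over $n$ and $g$ are pullbacks. A category with pullbacks is \emph{adhesive} (\emph{quasiadhesive}) if pushouts along monos (regular monos) exist and are Van Kampen.

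Let $\M$ be a class of monos which contains the isomorphisms and is closed under composition. A category is \emph{weakly $\M$-adhesive} if pullbacks and pushouts of arrows of $\M$ exist and lie in $\M$, and these pushouts satisfy the Van Kampen condition for the cubes with vertical arrows in $\M$.
\end{defi}

Weakly $\M$-adhesive categories are called $\M$-adhesive in \cite{EGH10} and in much of the rewriting literature. We treat all categories as small, enlarging the universe when needed.

\begin{thm}[{\cite{Lac11}, \cite[Thm.~C]{GL12}}]\label{thm:emb}
A small adhesive (quasiadhesive) category has a full and faithful functor into a Grothendieck topos which preserves pullbacks and pushouts along monos (regular monos).
\end{thm}

We also need the usual description of pushouts of sets.

\begin{lem}\label{lem:push}
A commutative square \eqref{eq:sq} of sets with $m$ injective is a pushout if and only if $n$ and the restriction of $g$ to $C\smallsetminus m(A)$ are injective, and their images partition $D$. \qed
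\end{lem}

\subsection{Scripts}
A script builds a diagram step by step, introducing names for objects and arrows. A \emph{term} is an identity or a composite of arrow names. Some terms are \emph{marked}, which means that they are assumed to be monic.

\begin{defi}
A \emph{script} is a finite list of steps of the following kinds. The objects and terms given to a step must be built from earlier names.
\begin{itemize}[leftmargin=5em]
\item[\st{obj}] Introduce an object $X$.
\item[\st{arr}] Given $X$ and $Y$, introduce an arrow $e:X\to Y$.
\item[\st{fac}] Given $h:X\to Y$, introduce an object $Z$, a marked $m:X\to Z$, and $k:Z\to Y$ with $km=h$.
\item[\st{mark}] Mark a term.
\item[\st{lift}] Given $f:X\to Y$ and a marked $m:U\to Y$, introduce $l:X\to U$ with $ml=f$.
\item[\st{pb}] Given $f:X\to Z$ and $g:Y\to Z$, introduce their pullback $P$, with projections $q_1:P\to X$ and $q_2:P\to Y$.
\item[\st{po}] Given a marked $m:A\to C$ and $f:A\to B$, introduce their pushout \eqref{eq:sq}.
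\item[\st{pair}] Given a \st{pb} step, $u:W\to X$ and $v:W\to Y$, introduce $w=\langle u,v\rangle$ with $q_1w=u$ and $q_2w=v$. The \emph{side equation} is $fu=gv$.
\item[\st{copair}] Given a \st{po} step, $u:C\to W$ and $v:B\to W$, introduce $w=[u,v]$ with $wg=u$ and $wn=v$. The \emph{side equation} is $um=vf$.
\end{itemize}
A \emph{realisation} of a script in a category interprets its names so that marked terms are monos and all the stated conditions hold.
\end{defi}

\begin{defi}
A \emph{claim} is a script together with a \emph{goal}, which is either an equation between parallel terms or the assertion that a term is invertible. The claim \emph{holds} in a category if all realisations there satisfy the goal. A \emph{counterexample} is a realisation in $\Set$ violating the goal. A claim is \emph{valid} if it has no counterexample, and \emph{finitely valid} if it has none consisting of finite sets.
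\end{defi}

So far any finite diagram can be described. We now impose two restrictions.

\begin{defi}\label{def:adm}
The \emph{thin} objects of a script are, inductively: those introduced by \st{obj}; the object $Z$ of \st{fac}, if $X$ is thin; the object $P$ of \st{pb}, if $X$ is thin and $g$ is already marked; and the object $D$ of \st{po}, if $B$ and $C$ are thin. A script, or a claim based on it, is \emph{admissible} if
\begin{enumerate}[label=(A\arabic*)]
\item $X$ and $Y$ are thin in every \st{arr} step, and $Y$ is thin in every \st{fac} step;
\item every side equation, taken as a goal for the preceding steps, is valid.
\end{enumerate}
It is \emph{thin} if all its objects are thin.
\end{defi}

If every pullback is taken along a marked term, then the script is thin and (A1) is automatic.

\begin{rem}\label{rem:macro}
Several other hypotheses and goals are definable. To assume that $f$ is invertible, mark it and lift the identity along it. Now take a square whose commutativity is valid. Its comparison with the pullback is an admissible \st{pair}, and its comparison with the pushout along a marked side is an admissible \st{copair}. Hence ``this square is a pullback'' and ``this square is a pushout'' can be used both as hypotheses and as goals. An arrow is monic if and only if its diagonal is invertible, and it factors through a mono $m$ if and only if the pullback of $m$ along it is invertible. So these are goals too.
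\end{rem}

\begin{exa}\label{exa:vk}
The Van Kampen condition consists of admissible claims. Build \eqref{eq:sq} from new objects and arrows. For one direction, introduce $d:D'\to D$, pull the square back along $d$, and ask whether the result is a pushout. For the other, introduce $b:B'\to B$ and the pullback $A'$ of $f$ and $b$. Apply \st{fac} to $A'\to A\to C$, obtaining $m':A'\to C'$ and $c:C'\to C$, and assume that this square is a pullback. Push $m'$ out along $A'\to B'$, let $d=[gc,nb]$, and ask whether the two remaining faces are pullbacks.
\end{exa}

\begin{exa}\label{exa:fin}
The claim that a marked $e:X\to X$ is invertible is admissible and finitely valid, but not valid.
\end{exa}

\subsection{From sets to adhesive categories}
The next proposition is a routine consequence of Theorem~\ref{thm:emb}.

\begin{prop}\label{prop:transfer}
A claim is valid if and only if it holds in every adhesive category. A valid claim is also satisfied, in every quasiadhesive category, by the realisations whose marked terms are regular monos. A claim is finitely valid if and only if it holds for finite directed multigraphs.
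\end{prop}
\begin{proof}
Regard objects as sorts and arrows as function symbols. Equations, injectivity, surjectivity and being a pullback are expressed by coherent sequents. By Lemma~\ref{lem:push}, so is being a pushout along an injective $m$: the square commutes, $n$ is injective, and
\begin{gather*}
\top\vdash (\exists b.\,d=nb)\vee(\exists c.\,d=gc),\qquad gc=nb\vdash\exists a.\,c=ma,\\
gc=gc'\vdash c=c'\vee\exists a.\,c=ma .
\end{gather*}
A pushout along a mono in a Grothendieck topos satisfies these sequents, being the sheafification of a pointwise pushout. A coherent sequent which holds in all set models of a coherent theory holds in all its models in toposes \cite[D1.3, D1.5]{Joh02}. So a valid claim holds in every Grothendieck topos. The functors of Theorem~\ref{thm:emb} preserve the realisations in question and reflect goals. Conversely, $\Set$ is adhesive.

For finite multigraphs, all the notions involved are computed separately on nodes and edges, and finite sets are the finite graphs without edges.
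\end{proof}

Theorem~\ref{thm:emb} does not cover weak adhesivity. For diagrams of monos we can adapt the sheaf argument of \cite{Lac11,GL12}.

\begin{defi}
A script is \emph{linear} if it marks the arrow $e$ of each \st{arr} step, the arrow $k$ of each \st{fac} step, and both terms given to each \st{pb} or \st{po} step.
\end{defi}

\begin{prop}\label{prop:weak}
A claim with a linear script is valid if and only if it is satisfied, in every weakly $\M$-adhesive category, by all realisations whose marked terms lie in $\M$.
\end{prop}
\begin{proof}
The ``if'' part is the case of $\Set$. Let $\A$ be weakly $\M$-adhesive, and let $\A_\M$ be its subcategory of arrows in $\M$. If $m$ and $ml$ lie in $\M$ then so does $l$, as a pullback of $ml$. Hence $\A_\M$ has pullbacks, computed as in $\A$.

Consider the pushouts \eqref{eq:sq} of $\A$ with $m,f\in\M$. They are stable under pullback along arrows of $\M$. They are also pullbacks, by the cube with vertical arrows $\id_A,\id_B,m,n$. So the pairs $\{n,g\}$ form a coverage on $\A_\M$, whose sheaves are the presheaves sending these squares to pullbacks. Therefore the sheafified Yoneda functor $J$ sends these squares to pushouts. It also preserves pullbacks and monos.

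The restriction of $\A(-,Y)$ to $\A_\M$ is a sheaf containing $\A_\M(-,Y)$, so $J(Y)$ is its subsheaf generated by $\id_Y$. Thus $J(Y)(X)$ consists of the arrows $X\to Y$ whose restrictions along some covering sieve lie in $\M$. Call these arrows \emph{local}. Composition with a local $f:X\to Y$ sends $\id_X$ into $J(Y)$, hence maps $J(X)$ into $J(Y)$. So local arrows form a subcategory, and $J$ extends to it. The extension is faithful, as $J(f)(\id_X)=f$. If $J(f)$ is invertible, surjectivity gives a local $f'$ with $ff'=\id$, and injectivity gives $f'f=\id$. Hence $J$ reflects goals.

In a realisation as in the statement, every arrow is local. Those introduced by \st{arr}, \st{fac}, \st{pb} and \st{po} lie in $\M$. Lifts and pairs are local by the cancellation property above, and copairs are local because $\{n,g\}$ covers. Applying $J$ gives a realisation in a Grothendieck topos, where the goal holds by Proposition~\ref{prop:transfer}.
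\end{proof}

\section{Decidability via coverings}\label{sec:dec}

In this section we prove our main result. We fix an admissible claim with script $S$. When a realisation $F$ in $\Set$ is understood, we write $fx$ for $F(f)(x)$.

\subsection{The graph of a realisation}
Throughout this section a \emph{graph} is a simple undirected graph equipped with finitely many unary predicates. The \emph{colour} of a vertex records which predicates it satisfies.

\begin{defi}\label{def:code}
Let $F$ be a realisation of $S$ in $\Set$. Its \emph{free elements} are the elements of the objects introduced by \st{obj} and, for each \st{fac} step, the elements of $Z$ outside the image of $m$. We take these sets to be disjoint. Each element $x$ of each object has a \emph{code}, made of a \emph{tag} and a nonempty tuple of free elements.
\begin{itemize}
\item A free element $x$ has the tuple $(x)$, and the name of its object as tag.
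\item In \st{fac}, $mx$ has the code of $x$.
\item In \st{pb} with $g$ already marked, $p\in P$ has the code of $q_1p$. In any other \st{pb} step, we pair the tags and concatenate the tuples of $q_1p$ and $q_2p$.
\item In \st{po}, $nb$ has the code of $b$, and for $c\notin m(A)$ the element $gc$ has the code of $c$. We add a bit to the tag to tell the two cases apart.
\end{itemize}
The \emph{anchor} $\alpha(x)$ is the first entry of the tuple of $x$.
\end{defi}

By induction, distinct elements of an object $X$ have distinct codes. The tags range over a finite set $T_X$ computable from $S$, and a tag determines the length of the tuple. For thin $X$ this length is $1$, so an element is determined by its tag and its anchor.

\begin{defi}
The graph $\Gamma(F)$ has the free elements as vertices, coloured by the names of their objects, together with the following paths, called \emph{links}. For each \st{arr} step $e:X\to Y$ and each $x\in F(X)$, a path of length $3$ runs from $\alpha(x)$ to $\alpha(ex)$ through two new vertices. Their colours record $e$, the tags of $x$ and $ex$, and which of the two comes first. For each \st{fac} step we do the same for $k$, at the free elements of $Z$.
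\end{defi}

\begin{lem}\label{lem:fo}
From the claim one can compute a first-order sentence $\varphi$ on graphs such that
\begin{enumerate}
\item $\Gamma(F)\models\varphi$ for every counterexample $F$;
\item if a (finite) graph satisfies $\varphi$, then there is a (finite) counterexample.
\end{enumerate}
\end{lem}
\begin{proof}
By recursion on $S$ we write formulas, independent of $F$, which define in $\Gamma(F)$ the codes of each object and the action of each arrow on codes. There is one formula for each tag, or pair of tags.

For objects we transcribe Definition~\ref{def:code}. It refers only to colours and to earlier objects and arrows; in \st{pb} the elements correspond to the pairs with $fx=gy$. For \st{arr}, condition (A1) shows that $ex=y$ if and only if a link recording $e$ and the tags of $x$ and $y$ runs from $\alpha(x)$ to $\alpha(y)$. The same applies to $k$ on free elements, while $k(mx)=hx$. In \st{po} we have $g(ma)=n(fa)$. Lifts, pairs, copairs, and $q_2$ for marked $g$, are determined pointwise by their equations. All remaining cases just copy or split codes.

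These formulas make sense in any graph. Let $\varphi$ say that they define sets and functions which realise $S$ and violate the goal. By Lemma~\ref{lem:push} this is a first-order condition.
\end{proof}

\subsection{Coverings}
A \emph{covering} $\rho:\Gamma'\to\Gamma$ is a surjective colour-preserving graph morphism which maps the neighbours of each vertex $\xi$ bijectively onto the neighbours of $\rho(\xi)$. The next lemma is the key step, and the only place where (A2) is used.

\begin{lem}\label{lem:cover}
Let $F$ be a counterexample and $\rho:\Gamma'\to\Gamma(F)$ a covering. There is a counterexample $F'$ with
\[F'(X)=\{(x,\xi)\mid x\in F(X),\ \rho(\xi)=\alpha(x)\}\]
and an isomorphism $\Gamma(F')\cong\Gamma'$ under which $(x,\xi)$ has the tag of $x$ and the anchor $\xi$.
\end{lem}
\begin{proof}
Put $\Phi(x)=\rho^{-1}(\alpha(x))$, a nonempty set. We will give every arrow $f$ the form
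\[F'(f)(x,\xi)=(fx,\theta_{f,x}(\xi)),\qquad\text{with }\theta_{f,x}:\Phi(x)\to\Phi(fx)\text{ bijective}.\]
This form is preserved by composition, and it has two consequences:
\begin{enumerate}[label=(\roman*)]
\item $F'(f)$ is injective if and only if $F(f)$ is;
\item $(y,\xi)$ is in the image of $F'(f)$ if and only if $y$ is in the image of $F(f)$.
\end{enumerate}
We define the bijections by recursion on $S$, proving at the same time that $F'$ realises the steps treated so far.

\st{obj} needs nothing, and \st{mark} follows from (i).

\st{arr} The link of $x$ has a unique lift starting at any $\xi\in\Phi(x)$. Let $\theta_{e,x}(\xi)$ be its endpoint. Lifting the reversed path gives the inverse map.

\st{fac} Let $\theta_{m,x}=\id$ and $\theta_{k,mx}=\theta_{h,x}$. For free $z$, define $\theta_{k,z}$ by lifting its link. Then $F'(m)$ is injective and $km=h$ holds in $F'$.

\st{lift} Let $\theta_{l,x}=\theta_{m,lx}^{-1}\theta_{f,x}$. Then $ml=f$ holds in $F'$.

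\st{pb} Let $\theta_{q_1,p}=\id$ and $\theta_{q_2,p}=\theta_{g,q_2p}^{-1}\theta_{f,q_1p}$. Elements $(x,\xi)$ of $F'(X)$ and $(y,\eta)$ of $F'(Y)$ have the same image if and only if $fx=gy$ and $\eta=\theta_{g,y}^{-1}\theta_{f,x}(\xi)$. The projections identify $F'(P)$ with the set of these pairs, so the square is a pullback.

\st{po} Let $\theta_{n,b}=\id$, let $\theta_{g,c}=\id$ for $c\notin m(A)$, and let $\theta_{g,ma}=\theta_{f,a}\theta_{m,a}^{-1}$. The last map has codomain $\Phi(fa)=\Phi(nfa)=\Phi(gma)$, as required, and it makes the square commute. By (ii), the complement of the image of $F'(m)$ consists of the $(c,\xi)$ with $c\notin m(A)$. Hence the conditions of Lemma~\ref{lem:push} pass from $F$ to $F'$.

\st{pair} By induction $F'$ realises the preceding steps, so by (A2) it satisfies the side equation. Let $F'(w)$ be the induced map into the pullback. Composing with the two projections shows that $F'(w)(x,\xi)=(wx,\theta_{u,x}(\xi))$.

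\st{copair} Again the side equation holds in $F'$ by (A2), and we let $F'(w)$ be the induced map. It has the required form, with $\theta_{w,nb}=\theta_{v,b}$, and $\theta_{w,gc}=\theta_{u,c}$ for $c\notin m(A)$.

Thus $F'$ realises $S$. An equation failing at $x$ in $F$ fails at every $(x,\xi)$ in $F'$. By (i) and (ii), a term which is not bijective in $F$ is not bijective in $F'$. So $F'$ is a counterexample.

By (ii), the free elements of $F'$ are the $(x,\xi)$ with $x$ free; we identify such a pair with $\xi$. An induction along Definition~\ref{def:code} shows that every $(x,\xi)$ has the tag of $x$ and the anchor $\xi$, because the bijections along which anchors are copied are identities. The links of $F'$ therefore correspond to the lifts of the links of $F$. Every edge of $\Gamma'$, and every vertex of $\Gamma'$ not lying over a free element, belongs to exactly one such lift. This gives the isomorphism.
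\end{proof}

We will use coverings without short cycles. Their existence is well known.

\begin{lem}\label{lem:girth}
For every $r$, every (finite) graph has a (finite) covering with no cycle of length at most $r$.
\end{lem}
\begin{proof}
We may treat each component separately. In general, take the universal covering. In a finite component, the cyclically non-backtracking closed walks of length between $1$ and $r$ represent finitely many nontrivial conjugacy classes of the fundamental group. This group is free, hence residually finite, so some normal subgroup of finite index misses them. Take the corresponding covering.
\end{proof}

\subsection{A decision procedure}
Let $\mathsf{C}^2$ be first-order logic with two variables and the quantifiers $\exists^{\geq j}$. We use two published results.
\begin{itemize}
\item Satisfiability and finite satisfiability of $\mathsf{C}^2$ sentences are decidable \cite{GOR97,PH05}.
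\item Every first-order sentence on graphs is effectively equivalent to a Boolean combination of \emph{basic sentences} \cite{Gai82}. Such a sentence says that there are $s\geq1$ vertices $x$, at pairwise distance greater than $2r$, such that the ball of radius $r$ around each $x$ satisfies a given formula $\chi(x)$.
\end{itemize}

\begin{lem}\label{lem:c2}
From a first-order sentence $\varphi$ one can compute a $\mathsf{C}^2$ sentence $\psi$ with the following property. Every nonempty (finite) graph $\Gamma$ has a (finite) covering $\Gamma^*$ such that $\Gamma\models\psi$ if and only if $\Gamma^*\models\varphi$.
\end{lem}
\begin{proof}
Write $\varphi$ as a combination of basic sentences, whose parameters are bounded by $r_0$ and $s_0$. Let $\Gamma^*$ consist of $s_0$ disjoint copies of a covering with no cycle of length at most $2r_0+1$. For $r\leq r_0$, the ball of radius $r$ around a vertex over $x$ is isomorphic to the rooted tree $U_r(x)$ of non-backtracking walks of length at most $r$ from $x$ in $\Gamma$. Thanks to the copies, a basic sentence holds in $\Gamma^*$ if and only if $\chi$ holds at the root of some $U_r(x)$. It remains to express this property of $x$ in $\mathsf{C}^2$.

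Let $q$ be the quantifier rank of $\chi$. The \emph{$0$-type} of a one-vertex tree is its colour. The \emph{$(i+1)$-type} of a rooted tree of depth at most $i+1$ consists of the colour of the root and, for each $i$-type, the number of immediate subtrees of that type, counted up to $q$. There are finitely many $i$-types, and we can compute a finite tree of each. Trees of the same type agree at the root on formulas of rank $q$. Indeed, in the $q$-round Ehrenfeucht--Fra\"iss\'e game, Duplicator matches each newly entered immediate subtree with an unused one of the same type, and plays there by induction. So we can list the $r$-types which satisfy $\chi$.

For adjacent $x$ and $y$, let $\sigma_i(x,y)$ be the $i$-type of the tree of non-backtracking walks from $y$, of length at most $i$, whose first step does not go to $x$. Then $\sigma_0(x,y)$ is the colour of $y$. The type $\sigma_{i+1}(x,y)$ is determined by the colour of $y$, by $\sigma_i(y,x)$, and by the number of neighbours $z$ of $y$ with each value of $\sigma_i(y,z)$, counted up to $q+1$. Reusing the variable $x$ for $z$, we define each value of $\sigma_i$ by a $\mathsf{C}^2$ formula. Counting the neighbours of $x$ then defines each value of the type of $U_r(x)$.
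\end{proof}

\begin{thm}\label{thm:main}
It is decidable whether a script is admissible. For an admissible claim, it is decidable
\begin{enumerate}
\item whether it holds in every adhesive category;
\item whether it holds for finite sets or, equivalently, for finite directed multigraphs.
\end{enumerate}
\end{thm}
\begin{proof}
By Proposition~\ref{prop:transfer} we have to decide validity and finite validity. Compute $\varphi$ by Lemma~\ref{lem:fo} and $\psi$ by Lemma~\ref{lem:c2}. Add to $\psi$ that adjacency is symmetric and irreflexive.

Let $F$ be a (finite) counterexample. Some object has an element, so $\Gamma(F)$ is a nonempty (finite) graph. By Lemmas~\ref{lem:cover} and~\ref{lem:fo}(1), all its coverings satisfy $\varphi$. Hence $\Gamma(F)\models\psi$. Conversely, if a nonempty (finite) graph $\Gamma$ satisfies $\psi$, then $\Gamma^*\models\varphi$, and Lemma~\ref{lem:fo}(2) gives a (finite) counterexample. So the claim is (finitely) valid if and only if $\psi$ is not (finitely) satisfiable, and this is decidable.

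Condition (A1) is syntactic. We check (A2) from the first step to the last: if the steps before a side equation are admissible, then its validity is an admissible claim.
\end{proof}

Given a finite directed multigraph $Q$, consider the expressions formed from its nodes and edges by identities, composition, pullbacks, pushouts along monos, and mediating arrows. They denote the objects and arrows of the free adhesive category on $Q$, and Theorem~\ref{thm:main} solves its word problem.

\begin{cor}\label{cor:word}
It is decidable whether such an expression is defined for every diagram of shape $Q$ in every adhesive category, and whether two parallel defined expressions are always equal.
\end{cor}
\begin{proof}
Introduce $Q$ by \st{obj} and \st{arr} steps, then treat the subexpressions in order. Before a pushout, decide whether the relevant term is always monic, and mark it if so. Before a mediating arrow, decide its side equation. The script stays admissible throughout.
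\end{proof}

\subsection{Thin scripts}
The procedure above is not elementary. For thin scripts, which suffice for Section~\ref{sec:dpo}, we can determine the complexity. We use that satisfiability and finite satisfiability are in EXPTIME for the guarded fragment of $\mathsf{C}^2$ \cite{PH07}. The treatment of loops below is standard for two-way automata (see e.g.\ \cite{Var98}).

\begin{thm}\label{thm:thin}
Validity and finite validity of thin admissible claims are 2EXPTIME-complete.
\end{thm}
\begin{proof}
\emph{Upper bound.} Every code is now a pair $(t,\xi)$ of a tag and a vertex, and each object has at most $2^{|S|}$ tags. Add to $\Gamma(F)$ a unary predicate for each $X$ and $t\in T_X$, saying that $(t,\xi)$ is the code of an element of $X$. Lemma~\ref{lem:cover} respects these predicates.

An \emph{automaton} is a finite acyclic graph of states. Each transition either tests the current vertex, by a unary predicate or trivially, or moves to an arbitrary neighbour. With entry states indexed by $T_X$ and exit states indexed by $T_Y$, it defines a relation from the codes of $X$ to those of $Y$. Such relations are closed under union, composition and converse $(-)^{-1}$, at linear cost in size.

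Identities, the arrow $m$ of \st{fac}, $q_1$ and $n$ are given by tests. So is the restriction $g_0$ of $g$ to $C\smallsetminus m(A)$ in \st{po}. The arrows $e$, and the restriction $k_0$ of $k$ to free elements, follow a link. In the notation of the respective steps, the other arrows are
\begin{gather*}
k=k_0\cup hm^{-1},\qquad l=m^{-1}f,\qquad q_2=g^{-1}fq_1,\qquad g=g_0\cup nfm^{-1},\\
\langle u,v\rangle=q_1^{-1}u,\qquad [u,v]=ug^{-1}\cup vn^{-1}.
\end{gather*}
Each step multiplies sizes by a polynomial factor, so all these automata have exponential size.

In any graph, these predicates and automata define sets and relations. That they form a counterexample is a Boolean combination of polynomially many statements of two kinds: inclusions $R\subseteq\id$, and inclusions between Boolean combinations of domains of automata. The first kind expresses single-valuedness, injectivity and equations, by taking $R$ to be $ff^{-1}$, $f^{-1}f$ and $uv^{-1}$. The second expresses totality and surjectivity. It also expresses that the image of $q_1$ is the domain of $g^{-1}f$, that the domain of $g_0$ is the complement of the image of $m$, and that the images of $n$ and $g_0$ partition $D$.

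Suppose that the balls whose radius is the number of states are trees. For states $p,q$, let $\Loop_{p,q}(x)$ say that some run leads from $(x,p)$ to $(x,q)$. Splitting a run at its first return to $x$, we see that this holds if and only if
\begin{itemize}
\item $p=q$; or
\item a test $p\to p'$ succeeds at $x$, and $\Loop_{p',q}(x)$; or
\item there are moves $p\to p'$ and $q'\to q''$, and a neighbour $y$ of $x$, with $\Loop_{p',q'}(y)$ and $\Loop_{q'',q}(x)$.
\end{itemize}
For adjacent $x,y$, let $\Far_{p,q}(x,y)$ say that some run from $(x,p)$ ends in state $q$ on the $y$-side of the edge $xy$. Splitting at the last visit to $x$, this holds if and only if there is a move $p'\to p''$ such that $\Loop_{p,p'}(x)$, and either $\Loop_{p'',q}(y)$ or $\Far_{p'',q}(y,z)$ for a neighbour $z\neq x$ of $y$. The last condition says that at least two neighbours $z$ qualify, or that one does and $x$ does not.

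We take these equivalences as guarded $\mathsf{C}^2$ axioms for new predicates, declaring both predicates false when $q$ is not reachable from $p$. By acyclicity the axioms determine the predicates uniquely. Now $(t,x)$ is in the domain of an automaton if and only if $\Loop(x)$ or some $\Far(x,y)$ holds from the entry $t$ to an exit. Moreover, $R\subseteq\id$ if and only if no $\Far$ holds from an entry to an exit, and no $\Loop$ holds from an entry to an exit with a different tag.

We obtain a guarded sentence of exponential size, whose truth is preserved when all predicates are pulled back along a covering. By Lemmas~\ref{lem:cover} and~\ref{lem:girth}, a (finite) counterexample gives one without short cycles, hence a (finite) model. By Lemma~\ref{lem:girth}, a (finite) model gives one without short cycles, hence a (finite) counterexample.

\emph{Lower bound.} By \cite{CKS81}, every problem in 2EXPTIME is decided by an alternating machine in exponential space. We may assume that all computations halt and that each non-halting configuration has two successors, numbered $0$ and $1$. Configurations are words of length $N=2^s$, with $s$ polynomial in the input and with fixed first and last letters. Any other letter $j$ of successor $i$ is a function $\delta_i$ of the letters $j-1,j,j+1$.

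Consider a set $X$ with a function $p:X\to X$. Each element is labelled by a position $j<N$ in binary, a letter, an origin in $\{\mathit{init},0,1\}$, and a set $I\subseteq\{0,1\}$. We require the following.
\begin{enumerate}
\item If $x$ has position $j>0$, then $px$ has position $j-1$ and the same origin and $I$.
\item If $x$ has origin $\mathit{init}$, or position $0$ or $N-1$, then its letter is the one at that position in the initial configuration. Otherwise, for origin $i$, it is $\delta_i$ of the letters of $p^{N+1}x$, $p^Nx$ and $p^{N-1}x$.
\item No letter contains a rejecting state. At a universal state $I=\{0,1\}$, and at an existential state $I\neq\emptyset$.
\item The map $p$ is injective on the elements of positive position, and their image contains all elements of position less than $N-1$. For $i=0,1$, it is injective on the elements of position $0$ and origin $i$, and their image contains all elements of position $N-1$ with $i\in I$.
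\end{enumerate}
A \emph{start} is an element of position $0$ and origin $\mathit{init}$. From a start, (4) and (1) produce a tree of chains of length $N$. By (2) these spell successive configurations, and by (3) the machine accepts. Conversely, a finite accepting computation tree gives a finite structure with a start, where $p$ points towards the root and fixes it.

We encode this by a thin admissible script of polynomial size, beginning with $X$ and $p$. Call a marked term into $X$ a subset. Intersections and inverse images of subsets are given by \st{pb}. A union is the marked copair out of the pushout over the intersection. Inclusions are assumed by \st{lift}. Lifting a term along a marked identity gives it a name, so repeated squaring yields short terms for $p^{N-1}$, $p^N$ and $p^{N+1}$.

Introduce a subset $O$ with $p^{-1}O=O$. For each bit of the label, introduce two subsets with union $X$ and intersection contained in $O$. A Boolean formula in the labels of $x$ and of its iterates above, in negation normal form, now defines a subset with the intended meaning outside $O$. Conditions (1)--(3) say that such a subset is $X$. For (4), mark the restriction of $p$ and lift along it. The goal is that all starts lie in $O$. Removing $O$ from a counterexample gives a structure with a start, and such a structure is a counterexample with $O=\emptyset$. So both validity and finite validity are equivalent to rejection.
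\end{proof}

\subsection{The limits of decidability}
We close the section by showing that both parts of Definition~\ref{def:adm} are needed.

\begin{thm}\label{thm:undec}
Validity and finite validity are undecidable for claims satisfying only \textup{(A1)}. They are also undecidable for claims satisfying only \textup{(A2)}, even with a single pullback and no pushouts.
\end{thm}
\begin{proof}
It is undecidable whether equations $u_i=v_i$ between words imply $u=v$ in all semigroups \cite{Pos47}, and whether they do so in all finite semigroups \cite{Gur66}. By Cayley's theorem, the letters may be taken to be endofunctions of a set, or of a finite set.

For the first statement, introduce $X$, an arrow $X\to X$ for each letter, and the pullback of $\id_X$ with itself. The pair $\langle u_i,v_i\rangle$ can be realised exactly when $u_i=v_i$. Take the goal $u=v$.

For the second, introduce $p:X\to Y$ and the pullback $P$ of $p$ with itself. For each letter $a$, introduce $e_a:X\to P$, assume that $q_1e_a$ is invertible, and put $\bar a=q_2e_a(q_1e_a)^{-1}$. The equation $p\bar a=p$ is valid, so the pair $\langle\id,\bar w\rangle$ satisfies (A2) for every word $w$. Mark $\langle\id,\bar v_i\rangle$, which is always monic, and lift $\langle\id,\bar u_i\rangle$ along it. The lift exists exactly when $\bar u_i=\bar v_i$. Every family of endofunctions satisfying the equations arises in this way, with $Y$ a singleton. Take the goal $\bar u=\bar v$.
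\end{proof}

\section{Application to double-pushout rewriting}\label{sec:dpo}

In this section we show that the basic theorems on DPO rewriting \cite{LS05,EEPT06} are thin admissible claims. As usual, an existence statement is read together with the construction of its witness.

\subsection{Derivations}
\begin{defi}
A \emph{rule} is a span of monos $L\xleftarrow{l}K\xrightarrow{r}R$. A \emph{derivation} $G\Rightarrow H$ at a \emph{match} $\mu$ is a diagram of two pushouts
\[
\begin{tikzcd}
L \ar[d,"\mu"'] & K \ar[l,"l"'] \ar[r,"r"] \ar[d,"\kappa"] & R \ar[d]\\
G & D \ar[l,"d"] \ar[r] & H
\end{tikzcd}
\]
The object $D$ is its \emph{context}.
\end{defi}

\begin{prop}\label{prop:der}
Suppose that a thin admissible script contains a rule with marked legs and a term $\mu:L\to G$. It extends to a thin admissible script whose realisations in an adhesive category are, up to isomorphism, the old ones together with a derivation at $\mu$.
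\end{prop}
\begin{proof}
Introduce $D$ and a marked $d:D\to G$, and lift $\mu l$ along $d$ to get $\kappa$. The commutativity of the left square is then valid, so by Remark~\ref{rem:macro} we may assume that it is a pushout. Construct $H$ by \st{po} and mark $D\to H$. The two marks exclude no derivation, since pushouts of monos are monos.
\end{proof}

By iteration we can describe any finite tree of derivations, with rules applied forwards or backwards at arbitrary matches. Parallel and sequential independence say that certain arrows factor through contexts, so they are \st{lift} steps.

\begin{exa}[Local Church--Rosser]
Take derivations $G\Rightarrow H_j$ for $j=1,2$. Assume independence by lifting the matches to $i_1:L_1\to D_2$ and $i_2:L_2\to D_1$. Form $D=D_1\times_GD_2$ and the pairs $\langle\kappa_1,i_1l_1\rangle:K_1\to D$ and $\langle i_2l_2,\kappa_2\rangle:K_2\to D$. Form the pushouts $E_j=R_j+_{K_j}D$, mark $D\to E_j$, and form $X=E_1+_DE_2$ and the copairs $E_j\to H_j$. The goals say that $H_1\leftarrow E_1\to X$ is the bottom row of a derivation by the second rule, and symmetrically.
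\end{exa}

\begin{exa}[Concurrency]
Take two rules and arrows $R_1\to E\leftarrow L_2$. Apply to $E$ the first rule backwards and the second forwards, with contexts $C_1,C_2$ and results $L,R$. The composite rule is $L\leftarrow K\to R$, where $K=C_1\times_EC_2$.

For synthesis, introduce $E\to H$ and apply the two rules to $H$ at the composite matches, with contexts $D_1,D_2$ and results $G,G'$. Lift $C_j\to H$ to $D_j$. The goals say that $G\leftarrow D_1\times_HD_2\to G'$, with the induced pair and copairs, is a derivation by the composite rule.

For analysis, take a derivation $G\Rightarrow G'$ by the composite rule, with context $D$. Form $D_j=C_j+_KD$ and $H=E+_KD$. The goals say that the induced squares are derivations $G\Rightarrow H\Rightarrow G'$.
\end{exa}

\subsection{Categories of graphs}
Theorem~\ref{thm:thin} decides these claims, and every other claim about a finite configuration of derivations built in the same way. A negative answer means that the claim already fails for sets. A positive answer applies in the following settings.

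\begin{cor}
A valid claim is satisfied by
\begin{enumerate}
\item all realisations in adhesive categories, such as the hierarchical graphs and hypergraphs of \cite{CGM22};
\item all realisations in a full subcategory of a presheaf category closed under pullbacks, provided their pushouts are computed as in presheaves;
\item if its script is linear, all realisations in weakly $\M$-adhesive categories with marked terms in $\M$.
\end{enumerate}
\end{cor}
\begin{proof}
Apply Propositions~\ref{prop:transfer} and~\ref{prop:weak}. In (2), the inclusion preserves the realisation and reflects goals.
\end{proof}

Point (2) covers simple graphs, acyclic graphs and term graphs, with the $\M,\N$-pushouts considered in \cite{CGM22}. Point (3) covers rewriting with rules and matches in $\M$, since the scripts above become linear once the matches, and the monos obtained from them, are marked.

\section{Conclusions}\label{sec:concl}

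We have shown that diagram chasing in adhesive categories is decidable, as long as equations between given arrows are derived and new arrows are declared only between thin objects. The reason is that such diagrams are preserved by coverings. The same argument handles finite graphs and free adhesive categories. For the fragment containing the basic DPO theorems, the complexity is exactly doubly exponential.

Several questions remain. We have not determined the complexity for admissible scripts that are not thin, and the procedure has not been implemented. It verifies a proposed construction, but it does not decide whether some construction exists. Pushouts of two non-monic arrows and final pullback complements are outside the language, so sesqui-pushout rewriting is not covered. Finally, Proposition~\ref{prop:weak} needs linearity, because the claims of Example~\ref{exa:vk} are valid and yet can fail in weakly $\M$-adhesive categories. It is open whether the admissible claims holding in all such categories form a decidable set.

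\end{document}
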